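\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Jac}{\mathrm{Jac}}

\numberwithin{equation}{section}
\newenvironment{Italic}{\refstepcounter{equation}\par\vspace{0.4cm}
\noindent{\bf (\theequation)}\ \it}{\par\vspace{0.4cm}}
\newenvironment{Thm}{\begin{Italic}{\sc Theorem: }}{\end{Italic}}
\newenvironment{Prop}{\begin{Italic}{\sc Proposition: }}{\end{Italic}}
\newenvironment{Pf}[1][Proof]{\par\noindent{\sc #1:} }{\quad$\blacksquare$\par\vspace{0.4cm}}

\title{Lefschetz pencils, half-periods and the vacuum vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
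\noindent We give short proofs of Smith's two results on the $SU(2)$ conformal blocks of a Lefschetz pencil. At level one the square of a Dehn twist acts as translation by a half-period, so the monodromy is irreducible exactly when $H_1(X;\zz/2)=0$. For a holomorphic pencil the vacuum vector is a section of the dual bundle of conformal blocks, and the residue theorem shows that this bundle has negative Euler characteristic at large level. The bundle is therefore Brill-Noether special.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Smith's paper \cite{Sm}. Let $f$ be a Lefschetz pencil of genus $g\geq 2$ on a closed symplectic four-manifold $X$. Its monodromy $\rho_{X,f}$ takes values in the mapping class group, and can be composed with the projective representation $\rho_{SU(2),k}$ of that group on conformal blocks of level $k$. This gives a projectively flat bundle on a punctured sphere and, once a complex structure is chosen, a parabolic bundle on $\pp^1$. The composite is \emph{Brill-Noether special} if, for some complex structure, the dual bundle has a non-zero holomorphic section although its Euler characteristic is negative.

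\begin{Thm}\label{main}

(A) The representation $\rho_{SU(2),1}\circ\rho_{X,f}$ is irreducible if and only if $H_1(X;\zz/2)=0$. In particular it is irreducible whenever $X$ is simply connected.

(B) If $X$ is K\"ahler and $f$ is holomorphic with irreducible fibres, then $\rho_{SU(2),k}\circ\rho_{X,f}$ is Brill-Noether special for $k\gg0$.
\end{Thm}

\noindent Smith obtains irreducibility when $X$ is simply connected and not spin. He proves (B) for pencils in a linear system $|\kappa H|$ with $H$ ample and $\kappa$ large; such pencils have irreducible fibres once $\kappa\geq3$. As in \cite{Sm}, we extend the bundle across the punctures by the conformal blocks of the nodal fibres. The Mehta-Seshadri correspondence prescribes a different extension, and we prove (B) for that one too when $\kappa\geq p_g(X)+3$.

The proof of (A) in \cite{Sm} determines the whole homological monodromy group, using theorems of Janssen, Chmutov, Auroux-Katzarkov and Amor\'os-Mu\~noz-Presas. We need only the span of the vanishing cycles modulo two. The proof of (B) in \cite{Sm} takes a moduli space of stable bundles on $X$, embeds it in the moduli spaces of the fibres by restriction theorems, and applies Serre vanishing. It then computes a Chern class with test families of curves. We replace the moduli space by the trivial bundle alone, and the Chern class computation by the residue theorem on $\pp^1$.

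I know of no earlier proof other than Smith's, but the ingredients used here are known. Passing to abelian theta functions in (A), and restricting bundles from $X$ in (B), are his ideas. That the level two congruence group acts on second order theta functions through the Heisenberg group is part of classical transformation theory \cite{Ig}; the corresponding involutions of Verlinde spaces are studied in \cite{AM}. The vacuum section is the ``partition function'' of vertex algebra theory, see for instance \cite{Co}. Chern classes of conformal blocks are computed from residues by Fakhruddin \cite{Fa} and by Marian, Oprea and Pandharipande \cite{MOP}, whose formula contains the degree (\ref{slope}) derived below.

Section 2 states the standard facts that we quote. Sections 3 and 4 prove (A) and (B), and are independent of each other.

\section{Background}

Blowing up the $n\geq1$ base points of $f$ gives a Lefschetz fibration $\pi:\tilde X\to\pp^1$ with general fibre $\Sigma$ and with $\delta$ singular fibres, each having one node. The exceptional spheres are sections. Hence \cite[Chapter 8]{GS}
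\begin{equation}\label{homology}
H_1(X;\zz)\ =\ H_1(\Sigma;\zz)\big/\langle\text{vanishing cycles}\rangle .
\end{equation}
Also $\delta>0$, since a surface bundle of genus $g\geq2$ over the sphere is trivial and has no section of square $-1$. If $f$ is holomorphic, let $\Lambda=\det\pi_*\omega_\pi$ be the Hodge line bundle and $\lambda$ its degree. Additivity of the Euler number and the Leray spectral sequence give
\begin{equation}\label{numbers}
\delta=c_2(X)+n+4(g-1),\qquad \lambda=\chi(\cO_X)+g-1 .
\end{equation}
A holomorphic Lefschetz pencil in $|\kappa H|$ with $\kappa\geq3$ has irreducible fibres. Indeed a fibre $A+B$ with $A\cdot B=1$ would have $A^2=\kappa H\cdot A-1\geq2$ and likewise $B^2\geq2$, contradicting the Hodge index inequality $A^2B^2\leq(A\cdot B)^2$.
\medskip

Now fix a level $k\geq1$. For labels $a,b\in\{1,\dots,k+1\}$ put
$$N=k+2,\qquad c=\frac{3k}{N},\qquad h_a=\frac{a^2-1}{4N},\qquad S_{ab}=\sqrt{\frac2N}\,\sin\frac{\pi ab}{N}.$$
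Let $\cH_k$ be the integrable vacuum module of level $k$ for the affine algebra of $\mathfrak{sl}_2$, with vacuum vector $|0\rangle$. Let $C$ be an irreducible curve of genus $g$, smooth or nodal, with a formal coordinate at a smooth point $p$. The space of conformal blocks $V_k(C)$ is the dual of
$$W_k(C)\ =\ \cH_k\big/\,\mathfrak{sl}_2\big(\cO(C\setminus p)\big)\cdot\cH_k .$$
We use five foundational properties. The first three are due to Tsuchiya-Ueno-Yamada \cite{TUY} and Tsuchimoto \cite{Ts}; see \cite{Lo} for an exposition and \cite{Be2} for the Verlinde formula.
\medskip

(i) \emph{Families.} In a holomorphic family of pointed curves the spaces $W_k(C)$ form a vector bundle $W_k$. A local choice of formal coordinates presents it as a quotient of $\cH_k\otimes\cO$. Changes of coordinate act on $\cH_k$ by exponentiating the Virasoro operators $L_m$ with $m\geq0$, and so fix $|0\rangle$.
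\medskip

(ii) \emph{The connection.} A local connection $D$ on the Hodge line bundle induces a connection $\nabla^D$ on $W_k$, with logarithmic poles at the nodal curves. For a one-form $\eta$ one has $\nabla^{D+\eta}=\nabla^D+\frac c2\eta$. The resulting projective connection is flat, and its monodromy on $V_k=W_k^*$ is $\rho_{SU(2),k}$. (For the comparison with Hitchin's connection see \cite{La}.)
\medskip

(iii) \emph{Factorisation.} Consider a family over a disc with coordinate $t$, with smooth total space, whose central fibre has a single non-separating node. If $D$ is holomorphic, then $W_k$ has a frame near $t=0$ in which, for each label $a$, exactly $v_a$ of the vectors satisfy $\nabla^Dw=h_a\,w\,dt/t$. Here $v_a$ is the dimension of the conformal blocks of the normalisation, with the label $a$ at both preimages of the node. By the Verlinde formula,
\begin{equation}\label{verlinde}
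v_a=\sum_b S_{ab}^2\,S_{1b}^{2-2g},\qquad v:=\mathrm{rk}\,W_k=\sum_av_a=\sum_bS_{1b}^{2-2g}.
\end{equation}

(iv) \emph{Non-abelian theta functions} \cite{BL}. Let $C$ be smooth, let $M$ be the moduli space of semistable rank two bundles on $C$ with trivial determinant, and let $\cL$ be its determinant line bundle. Then $V_k(C)\cong H^0(M,\cL^k)$. The isomorphism is given by pulling sections back to the affine Grassmannian. This is the loop group orbit of the vacuum line in $\pp\cH_k$, and the vacuum line itself represents the trivial bundle. Thus pairing with $|0\rangle$ is evaluation at $\cO_C\oplus\cO_C$. For each $L\in\Pic^{g-1}(C)$ there is a section $\theta_L$ of $\cL$ whose zero set is $\{E\,|\,h^0(E\otimes L)>0\}$.
\medskip

(v) \emph{Level one.} Let $C$ be smooth, with theta divisor $\Theta\subset\Pic^{g-1}(C)$. A symplectic basis $\alpha_j,\beta_j$ of $H_1(C;\zz)$ gives a period matrix $\tau$ and a presentation $\Jac(C)=\cc^g/(\zz^g+\tau\zz^g)$, in which $\alpha_j$ is the standard vector $e_j$. By Riemann's theorem there is a unique choice of origin in $\Pic^{g-1}(C)$ for which $\Theta$ is the zero set of
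$$\theta(z,\tau)=\sum_{m\in\zz^g}\exp\big(\pi i\,m^t\tau m+2\pi i\,m^tz\big).$$
The space $H^0(2\Theta)$ then has the basis
$$\vartheta_\epsilon(z,\tau)=\sum_{m\equiv\epsilon\ (2)}\exp\big(\tfrac{\pi i}{2}\,m^t\tau m+2\pi i\,m^tz\big),\qquad\epsilon\in\{0,1\}^g .$$
There is an isomorphism $W_1(C)\cong H^0(2\Theta)$, canonical up to scale \cite{Be1}. It takes the projective connection to the heat connection \cite{We}, for which the $\vartheta_\epsilon$ form a flat frame \cite[Proposition 1.2]{Bel}. (When $g=2$ see instead \cite{GJ}, where the connection is constructed so as to commute with the Heisenberg group; at level one this property characterises the heat connection.) This case of rank-level duality is also the starting point in \cite{Sm}.

\section{Hard Lefschetz}

Smith deduces from the Hard Lefschetz theorem that a K\"ahler pencil with $b_1(X)>0$ acts reducibly on abelian theta functions. For second order theta functions, one calculation decides the question for every symplectic pencil.

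A projective representation is irreducible if and only if its dual is, so by (v) we may work on $H^0(2\Theta)$. Translation by a half-period $x\in\Jac(C)[2]=H_1(C;\zz/2)$ defines an operator $U_x$ on this space, up to scale, and $U_xU_y$ is proportional to $U_{x+y}$. Substituting in the series for $\vartheta_\epsilon$ gives, up to factors independent of $\epsilon$,
\begin{equation}\label{heisenberg}
U_{e_j/2}\,\vartheta_\epsilon=(-1)^{\epsilon_j}\vartheta_\epsilon,\qquad U_{\tau e_j/2}\,\vartheta_\epsilon=\vartheta_{\epsilon+e_j},
\end{equation}
with indices read modulo two. A subspace preserved by the first set of operators is spanned by some of the $\vartheta_\epsilon$, and the second set permutes these transitively. So the $U_x$ act irreducibly.

\begin{Prop}\label{twist}
The Dehn twist about a simple closed curve $\alpha$ acts by an operator $T$ such that $T^2$ is proportional to $U_{[\alpha]}$ and $T$ is a linear combination of $1$ and $U_{[\alpha]}$.
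\end{Prop}

\begin{Pf}
The flat frame $\vartheta_\epsilon$ depends only on the symplectic basis. If $\alpha$ separates, the twist fixes this basis and $[\alpha]=0$, so we may take $T=1$. Otherwise choose the basis with $\alpha_1=[\alpha]$. The twist replaces $\beta_1$ by $\beta_1\pm\alpha_1$ and fixes the other basis elements; the sign depends on conventions and will not matter. So it replaces $\tau$ by $\tau'=\tau\pm e_1e_1^t$. Comparing the series term by term,
$$\theta(z+\tfrac12e_1,\tau')=\theta(z,\tau),\qquad
\vartheta_\epsilon(z+\tfrac12e_1,\tau')=(\mp i)^{\epsilon_1}\,\vartheta_\epsilon(z,\tau).$$
The first identity shows that the new coordinate on $\Pic^{g-1}(C)$ is $z+\frac12e_1$. The second then shows that $T$ is diagonal with entries $(\mp i)^{\epsilon_1}$. Both claims follow from (\ref{heisenberg}).
\end{Pf}

\begin{Pf}[Proof of (A)]
Let $Z\subset H_1(\Sigma;\zz/2)$ be the span of the vanishing cycles. The monodromy group is generated by the twists about these cycles. By (\ref{twist}), the algebra it generates in $\mathrm{End}\,H^0(2\Theta)$ is the linear span of $\{U_x\,|\,x\in Z\}$.

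If $H_1(X;\zz/2)=0$, then $Z=H_1(\Sigma;\zz/2)$ by (\ref{homology}). The algebra contains every $U_x$, and so acts irreducibly. Otherwise it has dimension at most $|Z|<4^g=\dim\mathrm{End}\,H^0(2\Theta)$, and acts reducibly by Burnside's theorem.
\end{Pf}

\section{Brill-Noether}

Let $f$ be holomorphic with irreducible fibres. Give the base its own complex structure, and mark each fibre at a fixed base point of the pencil. By (i) we obtain a bundle $W_k=V_k^*$ on $\pp^1$, of rank $v$ and slope $\mu(W_k)=\deg(W_k)/v$. Riemann-Roch gives $\chi(W_k)=v\,(\mu(W_k)+1)$, so the next statement contains (B).

\begin{Thm}\label{special}
We have $h^0(W_k)>0$ for every $k\geq1$, while $\mu(W_k)\to-\infty$ as $k\to\infty$.
\end{Thm}

\begin{Pf}
By (i), the image of $|0\rangle$ is a holomorphic section of $W_k$ over the whole of $\pp^1$. To see that it is non-zero, take a smooth fibre $C$ and a line bundle $L\in\Pic^{g-1}(C)$ with $h^0(L)=0$. The section $\theta_L^k$ does not vanish at $\cO_C\oplus\cO_C$, so by (iv) it pairs non-trivially with $|0\rangle$.

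For the slope, choose a regular value $t_0$ and a meromorphic section of $\Lambda$ with divisor $\lambda\cdot t_0$. Let $D$ be the connection for which this section is flat. Its only pole is at $t_0$, with residue $-\lambda$. By (ii), $\nabla^D$ has scalar residue $-c\lambda/2$ at $t_0$. By (iii), its residue at each of the $\delta$ critical values has trace $\sum_av_ah_a$. The degree of a bundle with a logarithmic connection is minus the sum of the traces of the residues. Writing $p_a=v_a/v$, we get
\begin{equation}\label{slope}
\mu(W_k)\ =\ \frac{c\lambda}{2}-\delta\sum_ap_ah_a .
\end{equation}
The first term is bounded, since $0<c<3$. The $p_a$ are non-negative with sum one, and (\ref{verlinde}) gives $p_a\leq2/N$ because $S_{ab}^2\leq2/N$. Hence the labels $a>N/4$ carry total weight at least $\frac12$. Every $h_a$ is non-negative, so
$$\sum_ap_ah_a\ \geq\ \frac12\cdot\frac{N^2/16-1}{4N}\ \longrightarrow\ \infty .$$
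Since $\delta>0$, the theorem follows.
\end{Pf}

\noindent This completes the proof of (\ref{main}). Formula (\ref{slope}) differs from the formula $\deg V_k=cv\lambda$ of \cite{Sm}, which has no boundary term; the introduction of \cite{MOP} remarks that the geometry in \cite{Sm} is not uniquely specified. The section survives a change to such a normalisation. If $W_k\otimes\cO(d_k)$ has bounded slope, then $d_k>0$ for large $k$ by (\ref{special}), so the twisted bundle has sections too.
\medskip

It remains to treat the other extension across the punctures. The residues $h_a$ grow with $k$, whereas the weights of a parabolic bundle in the sense of Mehta and Seshadri \cite{MS} lie in $[0,1)$. The extension $W_k'$ with residues in that interval is obtained by replacing each frame vector $w$ in (iii) by $t^{-\lfloor h_a\rfloor}w$. Its weights are the fractional parts $\{h_a\}$.

\begin{Prop}
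If $f$ is a holomorphic Lefschetz pencil in $|\kappa H|$ with $\kappa\geq p_g(X)+3$, then $h^0(W_k')>0$ for every $k\geq1$, and $\chi(W_k')<0$ for $k\gg0$.
\end{Prop}

\begin{Pf}
Since $h_a\geq0$ we have $W_k\subset W_k'$, which gives the section. By (\ref{slope}) and the construction of $W_k'$,
$$\mu(W_k')\ =\ \frac{c\lambda}{2}-\delta\sum_ap_a\{h_a\}.$$
We claim that the $h_a$, weighted by the $p_a$, become equidistributed in $\rr/\zz$ as $k\to\infty$. Write $\ee(x)=e^{2\pi ix}$ and fix an integer $\ell\geq1$. For any integer $u$, the Gauss sum $G(u)=\sum_{a\bmod4N}\ee\big((\ell a^2+ua)/4N\big)$ satisfies
$$|G(u)|^2\ \leq\sum_{s\bmod4N}\Big|\sum_{a\bmod4N}\ee\Big(\frac{2\ell sa}{4N}\Big)\Big|\ =\ 4N\gcd(2\ell,4N)\ \leq\ 8\ell N .$$
As a function of the integer $a$, the expression $S_{ab}^2\,\ee(\ell h_a)$ is even, has period $2N$, and vanishes at multiples of $N$. Its sum over $1\leq a\leq N-1$ is thus a quarter of its sum modulo $4N$. Expanding the squared sine,
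$$\Big|\sum_{a=1}^{N-1}S_{ab}^2\,\ee(\ell h_a)\Big|\ =\ \frac{|2G(0)-G(4b)-G(-4b)|}{8N}\ \leq\ \sqrt{\frac{2\ell}{N}} .$$
By (\ref{verlinde}), $\sum_ap_a\ee(\ell h_a)$ is a convex combination of these sums over $b$, so it tends to zero. Weyl's criterion proves the claim.

It follows that $\sum_ap_a\{h_a\}\to\frac12$, and hence $\mu(W_k')\to-\frac12(\delta-3\lambda)$. Let $q$ be the irregularity of $X$, so that $q\leq g$ by (\ref{homology}). Substituting $c_2(X)=2-4q+2p_g+h^{1,1}$ and $\chi(\cO_X)=1-q+p_g$ in (\ref{numbers}) gives
$$\delta-3\lambda\ =\ n+(g-q)+h^{1,1}-p_g-2\ \geq\ n-p_g-1\ >\ 2,$$
because $n\geq\kappa^2>p_g+3$. Thus $\mu(W_k')<-1$ for large $k$, as required.
\end{Pf}

\noindent The vacuum section exists over any holomorphic family of curves. The speciality in (B) therefore reflects only that the pencil gives a holomorphic sphere in the moduli space of curves, and does not depend on the existence of stable bundles on $X$.

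\end{document}
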